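\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\bar\lambda}
\newcommand{\re}{\mathrm e}

\title[Recovery in the regular stochastic block model]{Efficient Recovery in the Regular Stochastic Block Model for All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the regular stochastic block model (RSBM), each of $2n$ vertices has exactly $d_1$ neighbors in its own community and $d_2$ in the other. Uniqueness of the partition was known for large constant degrees, and efficient recovery when $d_1-d_2$ lies outside the bulk of the spectrum. We prove that, for arbitrary degrees which may depend on $n$, exact recovery is possible if and only if $3\le d_1+d_2\le 2n-4$, and that throughout this range it is achieved by Gaussian elimination. This settles a conjecture of Brito, Dumitriu, Ganguly, Hoffman and Tran and a conjecture of Barucca. We also obtain uniqueness and efficient recovery for any number of equal communities and any fixed degree matrix with common row sum at least three.
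\end{abstract}

\section{Definition of the model and main results}

In the stochastic block model (SBM), $2n$ vertices are divided into two hidden communities of size $n$. Edges are drawn independently, so that a vertex has on average $d_1$ neighbors in its own community and $d_2$ in the other. An algorithm achieves \textbf{strong recovery} if it outputs the two communities, up to their order, asymptotically almost surely (a.a.s.), that is, with probability tending to $1$. It is \textbf{efficient} if it runs in polynomial time. The parameters of the model are taken to be known.

For constant degrees, a partition correlated with the true one can be found in the SBM exactly when $(d_1-d_2)^2>d_1+d_2$ \cite{MNS15,MNS18,Mas}. Strong recovery requires logarithmic degrees \cite{ABH}. Brito, Dumitriu, Ganguly, Hoffman and Tran \cite{BDGHT} studied the following variant, in which the degrees are prescribed exactly.

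\begin{definition}
Let $0\le d_1\le n-1$ and $0\le d_2\le n$, with $nd_1$ even. To sample $\mathcal G(n,d_1,d_2)$, split $[2n]$ uniformly at random into sets $\A,\B$ of size $n$. Then place, independently, a uniform simple $d_1$-regular graph on each of $\A$ and $\B$, and a uniform simple $d_2$-regular bipartite graph between them.
\end{definition}

We say that the partition is \emph{unique} if no other equipartition of the vertices has these degrees. For fixed degrees, it is proved in \cite{BDGHT} that the partition is a.a.s.\ unique when $d_1>d_2>d'$, where $d'$ is a large constant, and it is conjectured that $d'=2$ suffices. The same paper gives an efficient algorithm for strong recovery when $(d_1-d_2)^2>4(d_1+d_2-1)$ and $d_1$ is even; see also \cite{Brito}. Karmakar and Podder \cite{KP} extended uniqueness to several communities, again for large degrees and under conditions on their ratios. Barucca \cite{Bar} conjectured, with numerical support, that efficient strong recovery is possible whenever $d_1>d_2>0$.

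Our main result proves both conjectures and determines the whole range of recovery. Let $A$ be the adjacency matrix, $\one$ the all-ones vector, and $\sigma$ the vector equal to $1$ on $\A$ and $-1$ on $\B$.

\begin{theorem}\label{main}
Let $d_1=d_1(n)$ and $d_2=d_2(n)$ be arbitrary.
\begin{itemize}
\item[(i)] If $3\le d_1+d_2\le 2n-4$, then a.a.s.
\begin{equation}\label{system}
\{x\in\R^{2n}:\ Ax=(d_1-d_2)x,\ \one\cdot x=0\}=\R\sigma .
\end{equation}
Consequently $\mathcal G(n,d_1,d_2)$ a.a.s.\ has a unique partition, and solving this linear system is an efficient algorithm for strong recovery.
\item[(ii)] If $d_1+d_2\le2$ or $d_1+d_2\ge 2n-3$, then no algorithm achieves strong recovery.
\end{itemize}
\end{theorem}

In particular, recovery is possible when $d_1=d_2\ge 2$ and $n$ is large, although the edge densities then carry no information. That $\sigma$ is an exact eigenvector is already used in \cite{BDGHT,Bar}, and it is noted in \cite{BBKMW,KY} that exact eigenvalues can be exploited algebraically to detect a planted structure. For recovery one must also rule out other eigenvectors with the same eigenvalue, which may lie inside the bulk. This is what \eqref{system} does.

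The result extends to the equitable graphs of \cite{NM,KP}.

\begin{definition}
Let $Q$ be a symmetric $k\times k$ matrix of nonnegative integers with all row sums equal to $d$. To sample $\mathcal G(n,Q)$, split $V=[kn]$ uniformly into \emph{blocks} $V_1,\dots,V_k$ of size $n$. Then place, independently, a uniform simple $Q_{ii}$-regular graph on each $V_i$ and a uniform simple $Q_{ij}$-regular bipartite graph between $V_i$ and $V_j$ for $i<j$. Limits are taken along those $n$ for which such graphs exist.
\end{definition}

\begin{theorem}\label{many}
For every fixed $Q$ with $d\ge3$, a.a.s.\ the blocks form the only partition of $\mathcal G(n,Q)$ with degree matrix $Q$, up to order. There is an efficient algorithm for strong recovery.
\end{theorem}

This includes recovering the fibers of a random lift of any fixed simple $d$-regular graph with $d\ge3$.

Both theorems come from one spectral statement. Call a vector \emph{block-constant} if it is constant on every block, and let $U$ be the space of such vectors. The matrix $A$ acts on $U$ as $Q$, and it preserves $U^\perp$. Its eigenvalues on $U^\perp$ are called \emph{new}.

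\begin{theorem}\label{new}
Fix $k$ and assume one of the following.
\begin{itemize}
\item[(I)] $Q$ is fixed, $d\ge3$, and $\lambda$ is a fixed real number.
\item[(II)] $k\ge2$, all entries of $Q=Q(n)$ tend to infinity and are at most $0.6n$, and $\lambda=\lambda(n)$ is an integer.
\end{itemize}
Then a.a.s.\ $\lambda$ is not a new eigenvalue of $\mathcal G(n,Q)$.
\end{theorem}

For $k=1$ and $\lambda=0$ this is the invertibility theorem of Huang \cite{Huang}, M\'esz\'aros \cite{Mes} and Nguyen and Wood \cite{NW}. For $k=1$ and any fixed $\lambda$ in the bulk, it also follows from the recent proofs of bulk universality \cite{HHW,OAI}. Those results do not transfer to the RSBM, whose law is asymptotically singular to that of the uniform regular graph \cite[Proposition 1]{BDGHT}.

We obtain no rate for the failure probability. Our algorithm also needs the degrees to be exact, so it has no bearing on the conjectured hardness of the noisy model \cite{BBKMW,KY}.

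\section{Main ideas and organization of the paper}

\subsection{Organization}
Section \ref{prelim} collects standard tools and states the key estimate, Proposition \ref{equi}. It is proved for fixed degrees in Section \ref{fixed} and for growing degrees in Section \ref{growing}. Theorem \ref{new} is proved in Section \ref{secnew}, and Theorems \ref{main} and \ref{many} in Section \ref{secmain}.

\subsection{Sketch of the proof of Theorem \ref{new}}
The first step takes place modulo a fixed prime $p$. We show that a vector which satisfies the eigenvalue equation at all but a few random vertices is either block-constant or equidistributed along the edges. Reduction modulo $p$ is the idea of \cite{Huang,Mes,NW}, but we need first moments only up to a factor $\re^{o(n)}$. For fixed degrees we compare the entropy of a star with that of an edge, as in Backhausz and Szegedy \cite{BS}. For growing degrees we use many independent switchings, a device found in \cite{Cook,BKY}.

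Since $p$ can be large, the values of such vectors along a random edge satisfy no polynomial relation of bounded degree. The second step applies this to eigenvectors and to columns of the resolvent. We find that a random switching typically changes the multiplicity $r$ of the new eigenvalue $\lambda$ to $\max(r-2,0)$. Switchings are reversible, so $r=0$.

Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} used switchings in this way to bound the corank of a regular digraph by one. To reach corank zero we try the same edge against five others, in the spirit of the decoupling in \cite{CTV}, and eliminate the resolvent entries we cannot control.

\section{Preliminaries}\label{prelim}

From now on the blocks are fixed. Write $A_{ij}$ for the corresponding submatrices of $A$, and $\vec E_{ij}$ for the set of adjacent ordered pairs in $V_i\times V_j$. Thus $|\vec E_{ij}|=nQ_{ij}$. We call $Q$ connected, or bipartite, if the graph on $[k]$ with edges $\{ij:Q_{ij}>0\}$, loops included, has that property.

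\subsection{Configuration model and spectral gap}
In case (I) we give each vertex of $V_i$ half-edges numbered $1,\dots,d$. The $l$th is aimed at a block $j(i,l)$, with $Q_{ij}$ of them aimed at $V_j$. Half-edges from $V_i$ aimed at $V_j$ are matched uniformly with those from $V_j$ aimed at $V_i$. The result is simple with probability bounded away from zero, and on that event it has the law $\mathcal G(n,Q)$ \cite{Wor}. So a.a.s.\ statements transfer to $\mathcal G(n,Q)$.

For growing degrees we use the following result.

\begin{theorem}[\cite{CGJ,TY,Zhu}]\label{gap}
There is an absolute constant $C_0$ with the following property. For any $q=q(n)$, let $B$ be the adjacency matrix of a uniform $q$-regular graph on $n$ vertices, or the biadjacency matrix of a uniform $q$-regular bipartite graph on $n+n$ vertices. Then a.a.s.
\begin{equation}\label{norm}
\Big\|B-\frac qn\one\one^T\Big\|\le C_0\sqrt q .
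\end{equation}
\end{theorem}

The cited papers treat $q\le n/2$, and the remaining values follow by complementation. If $e(S,S')$ denotes the sum of the entries of $B$ over $S\times S'$, then \eqref{norm} gives
\begin{equation}\label{mix}
\Big|e(S,S')-\frac qn|S||S'|\Big|\le C_0\sqrt{q|S||S'|}.
\end{equation}

\subsection{Switchings}
A pair $((a,b),(a',b'))\in\vec E_{ij}^2$ is \emph{valid} if its four vertices are distinct and $ab'$, $a'b$ are not edges. \emph{Switching} it replaces the edges $ab,a'b'$ by $ab',a'b$. This preserves all the prescribed degrees and adds to $A$ the matrix
\begin{equation}\label{delta}
\Delta=uv^T+vu^T,\qquad u=\one_a-\one_{a'},\quad v=\one_{b'}-\one_b .
\end{equation}
In the new graph the pair $((a,b'),(a',b))$ is valid, and switching it undoes the change.

\begin{lemma}\label{count}
Assume (II), and suppose that $B=A_{ij}$ satisfies \eqref{norm} with $q=Q_{ij}$. Uniformly over $S_1,S_3\subset V_i$ and $S_2,S_4\subset V_j$, a uniform element of $\vec E_{ij}^2$ is valid and has $(a,b,a',b')\in S_1\times S_2\times S_3\times S_4$ with probability
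\[
(1-q/n)^2\prod_{l=1}^4\frac{|S_l|}{n}+o(1).
\]
\end{lemma}

\begin{proof}
Up to $O(q^2n)$ terms with a repeated vertex, we are counting $\sum B_{ab}B_{a'b'}(1-B_{ab'})(1-B_{a'b})$ over the product set. For fixed $b$ and $a'$, the vertices $a$ and $b'$ range over sets of size at most $q$. By \eqref{mix}, replacing $B_{ab'}$ by $q/n$ therefore changes the whole sum by at most $C_0q^{3/2}n^2=o(q^2n^2)$. The same applies to $B_{a'b}$. What remains is $(1-q/n)^2e(S_1,S_2)e(S_3,S_4)$, which we estimate by \eqref{mix} and divide by $q^2n^2$.
\end{proof}

\subsection{Admissible vectors}
Fix $i_0,j_0$, possibly equal, with $Q_{i_0j_0}>0$, and put $\vec E=\vec E_{i_0j_0}$. Given the graph $G$, let $(a_l,b_l)$, $1\le l\le5$, be independent uniform elements of $\vec E$, and let $T$ be the set of their endpoints. A.a.s.\ $|T|=10$.

Fix an odd prime $p$, put $\omega=\re^{2\pi i/p}$, and let $\bl\in\F_p$. In case (II), $\bl$ may depend on $n$. A map $y:V\to\F_p^m$ is \emph{admissible} if $(A-\bl)y$ is constant on each set $V_i\setminus T$. In that case the scalar vector $\ell\cdot y$ is admissible for every $\ell\in\F_p^m$.

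\begin{proposition}\label{equi}
Assume (II), or assume (I) with $Q$ connected and with $\bl\ne0$ if $Q$ is bipartite. Fix $m\ge1$ and $\e>0$. Then a.a.s.\ the following holds for every admissible $y:V\to\F_p^m$ such that no $\ell\cdot y$ with $\ell\neq0$ is block-constant. For a uniform $(a,b)\in\vec E$, the law of $(y(a),y(b))$ is within $\e$ of the uniform law on $\F_p^{2m}$ in total variation.
\end{proposition}

Vectors close to being block-constant are dealt with separately.

\begin{lemma}\label{near}
Assume (I) or (II). There is $\delta>0$ such that a.a.s.\ the following holds. If an admissible $x\in\F_p^V$ differs from a block-constant vector in at most $\delta n$ places of each block, then $x$ is block-constant.
\end{lemma}

Subtracting a block-constant vector preserves admissibility. To prove the lemma it is therefore enough to exclude nonzero admissible vectors with at most $\delta n$ nonzero entries in each block.

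\section{Proof of Proposition \ref{equi} for fixed degrees}\label{fixed}

\subsection{Proof of Lemma \ref{near} in case (I)}
Put $\eta=1/(4d)$. For a small $\delta'>0$, a.a.s.\ every set of $t\le\delta'n$ vertices spans at most $(1+\eta)t$ edges. Indeed, let $f=\lceil(1+\eta)t\rceil$. There are at most $\binom{d^2t^2}{f}\le(\re d^2t)^f$ ways to choose $f$ disjoint pairs of half-edges in the set, and each choice is realized with probability at most $(2/n)^f$. The expected number of exceptional sets is thus at most
\[
\sum_{1\le t\le\delta'n}\Big(\frac{\re kn}{t}\Big)^t\Big(\frac{2\re d^2t}{n}\Big)^{(1+\eta)t}=o(1).
\]

Choose $\delta$ with $(d+1)k\delta\le\min(\delta',1/2)$, and let $1\le|S|\le k\delta n$. A \emph{unique neighbor} of $S$ is a vertex outside $S$ with exactly one neighbor in $S$. Let $S'$ be the set of vertices outside $S$ with at least two, and let $e(S)$ count the edges inside $S$. Then $2|S'|\le e(S,S')$ and $|S|+|S'|\le d|S|$, so
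\[
2e(S)+e(S,S')\le 2(1+\eta)(|S|+|S'|)-2|S'|\le\tfrac52|S|.
\]
Hence $S$ has $d|S|-2e(S)-e(S,S')\ge|S|/2$ unique neighbors.

Now let $S$ be the support of an admissible $x\ne0$. The vector $(A-\bl)x$ has at most $n/2$ nonzero entries and is constant on each $V_i\setminus T$, so it vanishes outside $T$. It does not vanish at a unique neighbor of $S$. All unique neighbors therefore lie in $T$, and $|S|\le20$.

Let $F$ be a component of the graph formed by the edges meeting $S$. Its diameter is at most $40$. The set $S\cap F$ has a unique neighbor, which is also a unique neighbor of $S$, so $F$ meets $T$. The expected number of cycles of any fixed length is bounded, so a.a.s.\ the balls of radius $50$ around the five random edges are disjoint trees. Thus $F$ is a tree containing at most two vertices of $T$. But the vertices of $S\cap F$ have degree $d\ge3$ in $F$. So $F$ has at least three leaves, each a unique neighbor of $S$. This is a contradiction. \qed

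\subsection{An entropy inequality}
Put $\Lambda=\F_p^m$. Let $\nu=(\nu_1,\dots,\nu_k)$ be probability measures on $\Lambda^{d+1}$, with coordinates $X_0,\dots,X_d$. Let $\rho_i$ be the law of $X_0$ under $\nu_i$. For $Q_{ij}>0$, let $\mu_{ij}$ be the average of the laws of $(X_0,X_l)$ under $\nu_i$ over the $l$ with $j(i,l)=j$. We call $\nu$ a \emph{profile} if each $\mu_{ji}$ is the transpose of $\mu_{ij}$. Then $\mu_{ij}$ has marginals $\rho_i$ and $\rho_j$. With $H$ the Shannon entropy, set
\[
\Sigma(\nu)=\sum_iH(\nu_i)-\frac12\sum_{i,j}Q_{ij}H(\mu_{ij}),\qquad
\phi_j(\ell)=\Big|\sum_{s\in\Lambda}\rho_j(s)\,\omega^{\ell\cdot s}\Big| .
\]
Note that $\phi_j(\ell)=1$ exactly when $\ell\cdot s$ is constant on the support of $\rho_j$.

\begin{lemma}\label{entropy}
Let $Q$ be connected. Let $\nu$ be a profile such that $X_1+\dots+X_d-\bl X_0$ is almost surely constant under each $\nu_i$. Then $\Sigma(\nu)\le0$.

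If $\Sigma(\nu)=0$, then $\mu_{ij}=\rho_i\otimes\rho_j$ and $\phi_j(\ell)\in\{0,1\}$. Moreover $\phi_j(\ell)$ does not depend on $j$, unless $Q$ is bipartite and $\bl=0$, in which case it depends only on the side containing $j$.
\end{lemma}

\begin{proof}
Under $\nu_i$, each $X_l$ with $l\ge1$ is determined by the other coordinates. Hence
\[
H(\nu_i)\le H(X_0)+\sum_{l'\notin\{0,l\}}H(X_{l'}\mid X_0).
\]
Averaging over $l$ and using the concavity of entropy,
\[
H(\nu_i)\le H(\rho_i)+\frac{d-1}{d}\sum_jQ_{ij}\big(H(\mu_{ij})-H(\rho_i)\big).
\]
Since $\sum_{i,j}Q_{ij}(H(\rho_i)+H(\rho_j))=2d\sum_iH(\rho_i)$, summing over $i$ gives
\[
\Sigma(\nu)\le\frac{d-2}{2d}\sum_{i,j}Q_{ij}\big(H(\mu_{ij})-H(\rho_i)-H(\rho_j)\big)\le0 .
\]

Suppose that equality holds throughout. Then $\mu_{ij}=\rho_i\otimes\rho_j$, and by strict concavity $(X_0,X_l)$ has law $\mu_{i,j(i,l)}$ under $\nu_i$. Also, any $d-1$ of $X_1,\dots,X_d$ are conditionally independent given $X_0$. These variables and $X_0$ are therefore jointly independent. Solving the linear constraint for $X_l$, we obtain
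\[
\phi_{j(i,l)}(\ell)=\phi_i(\bl\ell)\prod_{l'\notin\{0,l\}}\phi_{j(i,l')}(\ell).
\]
Fix $i$ and $\ell$, and choose $l$ to maximize the left side. The maximum $\phi$ satisfies $\phi\le\phi^{d-1}$, so it is $0$ or $1$. If it is $1$, every factor on the right equals $1$. Thus all neighbors $j$ of $i$ in $Q$ share one value $\phi_j(\ell)\in\{0,1\}$, and so do any two indices joined by a walk of even length. This settles every case except that of bipartite $Q$ with $\bl\ne0$. There, the value $1$ on the neighbors of $i$ forces $\phi_i(\bl\ell)=1$, hence $\phi_i(\ell)=1$, and the two sides agree.
\end{proof}

\subsection{Proof of Proposition \ref{equi} in case (I)}
In the configuration model a map $y:V\to\Lambda$ has a profile. Choose a uniform vertex of $V_i$, and let $\nu_i$ be the joint law of the value of $y$ there and its values at the far ends of the half-edges $1,\dots,d$. We claim that
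\begin{equation}\label{first}
\E\,\#\{y\text{ with profile }\nu\}\le n^{O(1)}\re^{n\Sigma(\nu)}.
\end{equation}
There are at most $\exp(n\sum_iH(\nu_i))$ ways to assign elements of $\Lambda^{d+1}$ to the vertices with empirical laws $\nu_i$. Such an assignment labels each half-edge by a pair $(s,s')$, its own value and the value it requires at the far end. The matching must join it to a half-edge labelled $(s',s)$. Between blocks $i<j$ this has probability
\[
\frac{\prod_{s,s'}(nQ_{ij}\mu_{ij}(s,s'))!}{(nQ_{ij})!}\le n^{O(1)}\re^{-nQ_{ij}H(\mu_{ij})}.
\]
Inside block $i$ the probability is at most $n^{O(1)}$ times the square root of the same expression with $j=i$, because $(t-1)!!=n^{O(1)}\sqrt{t!}$ for even $t\le dn$. This proves \eqref{first}.

Let $\mathcal Z$ be the set of profiles which satisfy the hypothesis of Lemma \ref{entropy} and have $\Sigma=0$. Fix $\e'>0$. By compactness and continuity there is $\kappa>0$ with the following property. If $X_1+\dots+X_d-\bl X_0$ has an atom of mass at least $1-\kappa$ under each $\nu_i$, then either $\Sigma(\nu)\le-\kappa$, or $\nu$ is within $\e'$ of $\mathcal Z$ in total variation. The profile of an admissible map has such atoms, of mass at least $1-10/n$, whatever $T$ is. Only $n^{O(1)}$ profiles can occur. So by \eqref{first}, a.a.s.\ the profile of every admissible $y$ is within $\e'$ of some $\nu\in\mathcal Z$.

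Take $\e'<\min(\e,\delta)$. If $\phi_j(\ell)=1$ for some $\ell\ne0$ and some $j$, then this holds for all $j$ by Lemma \ref{entropy}. The vector $\ell\cdot y$ is then block-constant by Lemma \ref{near}, contrary to assumption. Hence $\phi_j(\ell)=0$ for all $j$ and all $\ell\ne0$. Every $\rho_j$ is therefore uniform, and so is $\mu_{i_0j_0}$. \qed

\section{Proof of Proposition \ref{equi} for growing degrees}\label{growing}

Throughout this section we assume (II). We use only the following consequence of admissibility: for admissible $x\in\F_p^V$, the vector $(A-\bl)x$ belongs to a deterministic set of $O(n^{10})$ vectors, namely those which are block-constant outside some ten vertices.

\subsection{Proof of Lemma \ref{near} in case (II)}
Put $K=2k+12$. Fix $i\ne j$, a vector $w\in\F_p^{V_j}$, and a vector $x\in\F_p^{V_i}$ whose support $S$ has size $1\le s\le\delta n$. We show that, for small $\delta$ and large $n$,
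\begin{equation}\label{sparse}
\P\big(A_{ji}x=w\text{ and }A_{ji}\text{ satisfies }\eqref{norm}\big)\le(s/n)^{Ks}.
\end{equation}
Let $q=Q_{ij}$, $h=\min(qs,n)$ and $t=\lfloor\kappa h\rfloor$, where $\kappa>0$ is a small absolute constant. Call a vertex of $V_j$ \emph{heavy} if it has more than $10qs/n$ neighbors in $S$. At most $n/10$ vertices are heavy.

Take a bipartite graph in the event \eqref{sparse}. We choose in it a sequence of $t$ valid pairs $((a,b),(a',b'))\in\vec E_{ij}^2$ such that $a\in S$, $a'\notin S$, $b'$ is not heavy, and all $2t$ vertices $b,b'$ are distinct. Let $F$ be the set of vertices of $V_j$ already used at some step. As $|F|\le2\kappa h$, \eqref{mix} gives
\[
e(S,F)\le(2\kappa+C_0\sqrt{2\kappa})\,qs\le qs/2 .
\]
So there are at least $qs/2$ choices for $(a,b)$. Next, $a'$ must avoid $S$ and the neighbors of $b$, while $b'$ must avoid $F$, the heavy vertices and the neighbors of $a$. Since $q\le0.6n$, at least $n/4$ vertices remain on each side. By \eqref{mix} there are at least $qn/20$ choices for $(a',b')$. In all there are at least $(q^2sn/40)^t$ sequences.

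The $t$ switchings involve disjoint vertex pairs, so we may perform them all. In the resulting graph, $A_{ji}x$ differs from $w$ exactly at the $2t$ vertices $b,b'$. Given that graph, there are at most $(2t)^{2t}$ ways to list these vertices in order. For each switching there are then at most $1+10qs/n$ choices for $a$, which is now a neighbor of $b'$ in $S$, and at most $q$ choices for $a'$. These data determine the original graph. By double counting, and since $qsn=h\max(qs,n)$, the probability in \eqref{sparse} is at most
\[
\Big(\frac{160\,t^2(n+10qs)}{qsn^2}\Big)^t\le\Big(\frac{1760\,\kappa^2h}{n}\Big)^t\le\Big(\frac h{2n}\Big)^{\kappa h/2}.
\]
If $qs\le n$, put $g=n/(qs)\ge1$. The bound is then $(2g)^{-\kappa qs/2}$, which is at most $(qg)^{-Ks}=(s/n)^{Ks}$ for large $q$. If $qs>n$, the bound is $2^{-\kappa n/2}\le\delta^{K\delta n}\le(s/n)^{Ks}$ for small $\delta$. This proves \eqref{sparse}.

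Now consider the vectors $x\in\F_p^V$ whose largest support in a block has size $s$, with $1\le s\le\delta n$. There are at most $(\re pn/s)^{ks}\le(n/s)^{2ks}$ of them, provided $\delta\le1/(\re p)$. For each, choose a block $V_i$ attaining $s$ and some $j\ne i$. Condition on all edges except those between $V_i$ and $V_j$. Prescribing $(A-\bl)x$ then prescribes $A_{ji}(x|_{V_i})$, so \eqref{sparse} applies. By Theorem \ref{gap} and a union bound, the lemma fails with probability at most
\[
o(1)+O(n^{10})\sum_{1\le s\le\delta n}(s/n)^{12s}=o(1),
\]
because $(s/n)^s\le1/n$ in this range. \qed

\subsection{Independent switchings}
Call $x\in\F_p^V$ \emph{spread} if, on some block, it takes no value more than $(1-\delta)n$ times.

\begin{lemma}\label{spread}
For every $\kappa>0$ there is an event $\mathcal E$, on an extension of the probability space, such that $\P(\mathcal E)\to1$ and, for every spread $x$ and every $w\in\F_p^V$,
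\[
\P\big((A-\bl)x=w,\ \mathcal E\big)\le p^{-kn}\re^{\kappa n}.
\]
\end{lemma}

\begin{proof}
We will choose a small $\theta>0$ and then a large integer $L$. Given $G$, form a list containing, for each $(i,j)$, exactly $Ln$ independent uniform elements of $\vec E_{ij}^2$. The number of possible lists does not depend on $G$, so the pair (graph, list) is uniformly distributed.

Each entry involves the vertex pairs $ab,a'b',ab',a'b$. Call it \emph{active} if it is valid and shares none of these with another entry. A given vertex pair is involved in a given entry with probability at most $8/(n\min Q_{ij})$. By Markov's inequality, a.a.s.\ all but $o(n)$ of the valid entries are active.

To \emph{flip} an active entry, switch it and replace it in the list by $((a,b'),(a',b))$. This preserves the vertex pairs involved in every entry, and the set of active entries. The flips are thus commuting involutions. Conditionally on the orbit of (graph, list) under flips, we have
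\[
A=A^0+\sum_{l\text{ active}}\xi_l\Delta_l ,
\]
where $A^0$ and the matrices $\Delta_l$ of \eqref{delta} are fixed and the $\xi_l$ are independent and uniform in $\{0,1\}$. A flip only changes the sign of its own $\Delta_l$.

For $x,z\in\F_p^V$ we have
\begin{equation}\label{form}
z^T\Delta x=(x(a)-x(a'))(z(b')-z(b))+(z(a)-z(a'))(x(b')-x(b)).
\end{equation}
Let $\theta_{ij}(x,z)$ be the probability that \eqref{form} is nonzero when $a,a'\in V_i$ and $b,b'\in V_j$ are independent and uniform. Let $\mathcal E$ be the following event: whenever $\theta_{ij}(x,z)\ge\theta$ for some $i,j$, at least $\theta Ln/20$ active entries have $z^T\Delta_lx\ne0$. This event is a union of orbits.

Suppose that all $A_{ij}$ satisfy \eqref{norm} and that $\theta_{ij}(x,z)\ge\theta$. Apply Lemma \ref{count} to the level sets of $(x,z)$. Each entry of type $(i,j)$ is then valid and has $z^T\Delta x\ne0$ with probability at least $0.16\theta-o(1)$. For large $L$, Chernoff's inequality and a union bound over the $p^{2kn}$ pairs $(x,z)$ give $\P(\mathcal E)\to1$.

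Let $Z(x)$ be the number of $z$ with $\theta_{ij}(x,z)<\theta$ for all $i,j$. On an orbit in $\mathcal E$, Fourier inversion gives
\begin{align*}
\P\big((A-\bl)x=w\mid\text{orbit}\big)&\le p^{-kn}\sum_z\prod_{l\text{ active}}\Big|\frac{1+\omega^{z^T\Delta_lx}}2\Big|\\
&\le p^{-kn}\Big(Z(x)+p^{kn}\cos(\pi/p)^{\theta Ln/20}\Big).
\end{align*}
The second term in the bracket is at most $1$ for large $L$.

It remains to bound $Z(x)$. Let $x$ be spread on $V_i$, so that $x(a)\ne x(a')$ with probability at least $\delta$. Let $z$ be counted by $Z(x)$. For each $j$, averaging yields $a,a',b$ with $x(a)\ne x(a')$ such that \eqref{form} vanishes for all but $\theta n/\delta$ vertices $b'\in V_j$. Outside these vertices, $z|_{V_j}$ has the form $c+c'x$ with $c,c'\in\F_p$. Therefore
\[
Z(x)\le\Big(p^2\sum_{s\le\theta n/\delta}\binom nsp^s\Big)^k\le\tfrac12\re^{\kappa n}
\]
for small $\theta$ and large $n$.
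\end{proof}

\subsection{Proof of Proposition \ref{equi} in case (II)}
Fix $\e'>0$. Call $x\in\F_p^V$ \emph{biased} if $|\sum_{a\in V_i}\omega^{x(a)}|>\e'n$ for some $i$. By Hoeffding's inequality there are at most $4kp^{kn}\re^{-\e'^2n/4}$ biased vectors. Apply Lemma \ref{spread} with $\kappa=\e'^2/8$, and take a union bound over $x$ and the $O(n^{10})$ possible $w$. It follows that a.a.s.\ no spread admissible vector is biased. By Lemma \ref{near}, a.a.s.\ every admissible vector which is not block-constant is spread.

For $y$ as in the proposition, no $\ell\cdot y$ with $\ell\ne0$ is therefore biased. By \eqref{norm}, for $(\ell,\ell')\ne(0,0)$,
\[
\Big|\frac1{|\vec E|}\sum_{(a,b)\in\vec E}\omega^{\ell\cdot y(a)+\ell'\cdot y(b)}\Big|\le\e'+\frac{C_0}{\sqrt{Q_{i_0j_0}}}.
\]
All nontrivial Fourier coefficients of the law of $(y(a),y(b))$ are thus at most $\e'+o(1)$. Since $\e'$ is arbitrary, the proposition follows. \qed

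\section{Proof of Theorem \ref{new}}\label{secnew}

In case (I) we may assume that $Q$ is connected, by treating its components separately. We may also assume that $\lambda$ is an algebraic integer, since otherwise it is never an eigenvalue. The case of bipartite $Q$ with $\lambda=0$ is postponed to Section \ref{bip}.

We work over $\K=\mathbb Q(\lambda)$. Let $P$ be the orthogonal projection on $U$, let $\tau>d+|\lambda|$ be an integer, and set
\[
M=A-\lambda I+\tau P,\qquad r=\dim\ker M .
\]
The matrix $M$ preserves $U$ and $U^\perp$ and is invertible on $U$. So $\ker M\subset U^\perp$, and $r$ is the multiplicity of $\lambda$ as a new eigenvalue. Let $\mathcal X$ be the space of $x\in\K^V$ such that $Mx$, or equivalently $(A-\lambda)x$, is constant on each $V_i\setminus T$.

\subsection{Absence of polynomial relations}

\begin{lemma}\label{generic}
Fix $\eta>0$. A.a.s.\ the following holds. Let $x=(x^1,\dots,x^m)$, with $m\le10$, be vectors of $\mathcal X$ which are linearly independent modulo $U$. Let $f$ be a nonzero polynomial over $\K$ in $2m$ variables, of degree at most $9$. Then $f(x(a'),x(b'))=0$ for at most a fraction $\eta$ of the edges $(a',b')\in\vec E$.
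\end{lemma}

\begin{proof}
Infinitely many primes split completely in $\K$. Choose such an odd prime $p>18/\eta$. In case (I) with $\lambda\ne0$, require also that $p$ does not divide the norm of $\lambda$. Let $R$ be the localization of the ring of integers of $\K$ at a prime above $p$. It is a discrete valuation ring with residue field $\F_p$. Let $\bl$ be the residue of $\lambda$, and assume the conclusion of Proposition \ref{equi} for all $m\le10$, with $\e=\eta/2$.

Let $W\subset\mathcal X$ be the span of $U$ and $x^1,\dots,x^m$. In the chain $U\cap R^V\subset W\cap R^V\subset R^V$ the successive quotients are torsion-free, hence free. So the block indicators extend, by vectors $y^1,\dots,y^m$, to a basis of $W\cap R^V$ which is part of a basis of $R^V$. The reduction $\bar y:V\to\F_p^m$ is then admissible, and no $\ell\cdot\bar y$ with $\ell\ne0$ is block-constant.

On each block, $x$ is an invertible affine function of $y$. Hence $f(x(a'),x(b'))=g(y(a'),y(b'))$ on $\vec E$, for a nonzero polynomial $g$ of degree at most $9$. Scale $g$ so that its coefficients lie in $R$ and one of them is a unit. By the Schwartz--Zippel lemma its reduction vanishes on at most a fraction $9/p$ of $\F_p^{2m}$. The fraction of edges in question is therefore at most $9/p+\eta/2\le\eta$.
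\end{proof}

\subsection{The effect of one switching}

\begin{lemma}\label{drop}
Given $G$, let $(a,b)$ and $(a',b')$ be independent and uniform in $\vec E$. Let $r'=\dim\ker(M+\Delta)$, with $\Delta$ as in \eqref{delta}. Then a.a.s.\ $r'=\max(r-2,0)$.
\end{lemma}

\begin{proof}
Say that $(a,b)$ \emph{fails} with $(a',b')$ if $r'\ne\max(r-2,0)$. Take the five edges $(a_l,b_l)$ defining $T$ to be independent of $(a',b')$ given $G$. By Jensen's inequality, conditioning on $G$ and $(a',b')$,
\begin{equation}\label{jensen}
\P(\text{failure})^5\le\P\big(\text{all five edges $(a_l,b_l)$ fail with }(a',b')\big).
\end{equation}
Fix $\eta>0$. We show that the right side is at most $5\eta+o(1)$. Condition on $G$ and the five edges, and assume that $|T|=10$ and that the conclusion of Lemma \ref{generic} holds. Write $u_l,v_l$ for the vectors \eqref{delta} formed from $(a_l,b_l)$ and $(a',b')$.

\medskip\noindent\textbf{Case 1:} $r\ge2$. Take independent $z^1,z^2\in\ker M$. They lie in $U^\perp$, so they are independent modulo $U$. The determinant
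\[
D=(u_1\cdot z^1)(v_1\cdot z^2)-(u_1\cdot z^2)(v_1\cdot z^1)
\]
is a nonzero quadratic polynomial in the values of $z^1,z^2$ at $a',b'$. So $D\ne0$ with probability at least $1-\eta$.

Suppose $D\ne0$, and let $x\in\ker(M+\Delta)$. For $z=z^1,z^2$ we have
\[
0=z^T(M+\Delta)x=(u_1\cdot z)(v_1\cdot x)+(v_1\cdot z)(u_1\cdot x),
\]
and hence $u_1\cdot x=v_1\cdot x=0$. Thus $\ker(M+\Delta)=\ker M\cap u_1^\perp\cap v_1^\perp$. This space has dimension $r-2$, so $(a_1,b_1)$ does not fail.

\medskip\noindent\textbf{Case 2:} $r=0$. Let $\Gamma=M^{-1}$. The ten columns $\Gamma\one_t$, $t\in T$, belong to $\mathcal X$. They are independent modulo $U$: if a combination $x$ of them lies in $U$, then $Mx\in U$ is supported in $T$, so $Mx=0$ and $x=0$. Define
\begin{gather*}
\alpha_l=\Gamma_{a_la_l}-2\Gamma_{a_la'},\qquad \beta_l=\Gamma_{b_lb_l}-2\Gamma_{b_lb'},\\
\gamma_l=1-\Gamma_{a_lb_l}+\Gamma_{a_lb'}+\Gamma_{b_la'} .
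\end{gather*}
These are affine functions of the twenty values of the ten columns at $a'$ and $b'$. They involve disjoint sets of these values, so their linear parts are independent. Also
\[
u_l^T\Gamma u_l=\alpha_l+\Gamma_{a'a'},\quad v_l^T\Gamma v_l=\beta_l+\Gamma_{b'b'},\quad 1+u_l^T\Gamma v_l=\gamma_l-\Gamma_{a'b'}.
\]

For invertible $J$, the matrix $\Gamma^{-1}+YJY^T$ is singular if and only if $J^{-1}+Y^T\Gamma Y$ is. Take $Y=(u_l,v_l)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We see that $(a_l,b_l)$ fails exactly when
\begin{equation}\label{quad}
(\alpha_l+\Gamma_{a'a'})(\beta_l+\Gamma_{b'b'})=(\gamma_l-\Gamma_{a'b'})^2 .
\end{equation}
This expresses $\alpha_l\beta_l-\gamma_l^2$ as a linear combination of $1,\alpha_l,\beta_l,\gamma_l$, with coefficients that do not depend on $l$. If all five edges fail, then
\[
\det\big(1,\ \alpha_l,\ \beta_l,\ \gamma_l,\ \alpha_l\beta_l-\gamma_l^2\big)_{1\le l\le5}=0 .
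\]
The functions $1,\alpha,\beta,\gamma,\alpha\beta-\gamma^2$ are linearly independent on $\K^3$, so this determinant is a nonzero polynomial. Its degree is $5$. By Lemma \ref{generic} it vanishes with probability at most $\eta$.

\medskip\noindent\textbf{Case 3:} $r=1$. Let $z$ span $\ker M$. By Lemma \ref{generic}, $z$ takes each value at most $\eta n$ times on $V_{i_0}$. This is a property of $G$ alone. Given such a $G$, with probability at least $1-4\eta$ the values $z(a_1),z(a_2),z(a_3)$ are distinct and $z(a_5)\ne0$. Assume this, and normalize $z(a_5)=1$.

The matrix $M+\one_{a_5}\one_{a_5}^T$ is invertible. Indeed, pairing with $z$ shows that a vector in its kernel vanishes at $a_5$, hence lies in $\ker M$, hence is zero. Let $\Gamma$ now denote its inverse, so that $\Gamma\one_{a_5}=z$. For $t\in T$ the vector $M\Gamma\one_t$ is supported in $T$. As in Case 2, the ten columns $\Gamma\one_t$ therefore lie in $\mathcal X$ and are independent modulo $U$.

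For $l\le4$ define $\alpha_l,\beta_l,\gamma_l$ as before, and put
\[
\xi_l=z(a_l)-z(a'),\qquad\zeta_l=z(b')-z(b_l).
\]
Use the criterion of Case 2 with $Y=(u_l,v_l,\one_{a_5})$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus(-1)$. It shows that $(a_l,b_l)$ fails exactly when
\[
\det\begin{pmatrix}\alpha_l+\Gamma_{a'a'}&\gamma_l-\Gamma_{a'b'}&\xi_l\\ \gamma_l-\Gamma_{a'b'}&\beta_l+\Gamma_{b'b'}&\zeta_l\\ \xi_l&\zeta_l&0\end{pmatrix}=0 .
\]
This expresses $\zeta_l^2\alpha_l+\xi_l^2\beta_l-2\xi_l\zeta_l\gamma_l$ as a combination of $\zeta_l^2,\xi_l\zeta_l,\xi_l^2$, with coefficients that do not depend on $l$. If the first four edges fail, then
\[
\det\big(\zeta_l^2,\ \xi_l\zeta_l,\ \xi_l^2,\ \zeta_l^2\alpha_l+\xi_l^2\beta_l-2\xi_l\zeta_l\gamma_l\big)_{1\le l\le4}=0 .
\]
The left side is a polynomial of degree at most $9$ in $z(a')$, $z(b')$ and the $\alpha_l,\beta_l,\gamma_l$ with $l\le4$. These fourteen affine functions of the column values have independent linear parts. The coefficient of $\alpha_4$ is
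\[
\pm\,\zeta_4^2\prod_{1\le l<l'\le3}(\xi_l\zeta_{l'}-\xi_{l'}\zeta_l).
\]
No factor is the zero polynomial, since the coefficient of $z(b')$ in $\xi_l\zeta_{l'}-\xi_{l'}\zeta_l$ is $z(a_l)-z(a_{l'})\ne0$. By Lemma \ref{generic} the determinant vanishes with probability at most $\eta$.

\medskip
The right side of \eqref{jensen} is thus at most $5\eta+o(1)$, and $\eta$ was arbitrary.
\end{proof}

\subsection{Reversibility}\label{rev}
The triple $(G,(a,b),(a',b'))$ in Lemma \ref{drop} is uniformly distributed. On the valid triples, switching is an involution which exchanges $r$ and $r'$. So, outside an event of probability $o(1)$, a valid triple satisfies both
\[
r'=\max(r-2,0)\qquad\text{and}\qquad r=\max(r'-2,0).
\]
These equations force $r=0$. Hence $\P(\text{valid},\ r\ge1)\to0$.

On the other hand, a.a.s.\ $\P(\text{valid}\mid G)\ge0.15$. In case (I) this conditional probability is $1-O(1/n)$, and in case (II) the bound follows from Lemma \ref{count}. Therefore $\P(r\ge1)\to0$.

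\subsection{The bipartite case with $\lambda=0$}\label{bip}
Let $V^+\supset V_{i_0}$ and $V^-\supset V_{j_0}$ be the two sides. They contain equally many blocks, because the row sums of $Q$ are equal. Write $x=x^++x^-$ with $x^\pm$ supported on $V^\pm$. Since $\lambda=0$, admissibility and membership in $\mathcal X$ pass from $x$ to $x^\pm$.

The conclusion of Proposition \ref{equi} holds for $m=1$ and every admissible $y$ such that neither $y^+$ nor $y^-$ is block-constant. Indeed, by Lemma \ref{entropy} the value $\phi_j(\ell)=1$ with $\ell\ne0$ can only occur on a whole side, and Lemma \ref{near}, applied to $y^+$ or $y^-$, excludes it.

Consequently Lemma \ref{generic} holds for $m=1$ and every $x\in\mathcal X$ with $x^+,x^-\notin U$. To see this, apply the lattice construction to $x^+$ and $x^-$ separately, obtaining $y^\pm$ supported on $V^\pm$, and put $y=y^++y^-$.

Let $W^\pm$ be the space of vectors in $U^\perp$ supported on $V^\pm$. These spaces have the same dimension, and $M$ acts by mutually transposed maps $W^+\to W^-$ and $W^-\to W^+$. So $\ker M$ splits into two parts of equal dimension, and Case 3 of Lemma \ref{drop} does not occur. Note that $u_l\in W^+$ and $v_l\in W^-$.

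If $r\ge2$, take nonzero $z^1\in W^+$ and $z^2\in W^-$ in $\ker M$. Then $D=(u_1\cdot z^1)(v_1\cdot z^2)$ is a nonzero quadratic polynomial in $x(a'),x(b')$, where $x=z^1+z^2$.

If $r=0$, then $\Gamma$ exchanges $W^+$ and $W^-$. The left side of \eqref{quad} vanishes, so failure means $\gamma_l=\Gamma_{a'b'}$. If the first two edges fail, then $\gamma_1=\gamma_2$, that is,
\[
x(a')+x(b')=\Gamma_{a_1b_1}-\Gamma_{a_2b_2},\qquad x=\Gamma(\one_{b_1}-\one_{b_2})+\Gamma(\one_{a_1}-\one_{a_2}).
\]
The two summands of $x$ are nonzero elements of $W^+$ and $W^-$.

In both situations the modified Lemma \ref{generic} bounds the probability that all five edges fail by $\eta$. So Lemma \ref{drop} holds, and Section \ref{rev} applies unchanged. This completes the proof of Theorem \ref{new}. \qed

\section{Recovery of the communities: proofs of Theorems \ref{main} and \ref{many}}\label{secmain}

The complement of $\mathcal G(n,d_1,d_2)$ is $\mathcal G(n,n-1-d_1,n-d_2)$, with the same partition. On $\one^\perp$ its adjacency matrix is $-I-A$. Both parts of Theorem \ref{main} are therefore invariant under complementation. Passing to subsequences, we may assume $d_1+d_2\le n$.

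\subsection{Proof of Theorem \ref{main}(i)}
Since $U\cap\one^\perp=\R\sigma$, \eqref{system} holds as soon as $d_1-d_2$ is not a new eigenvalue. It is enough to show that every subsequence has a further subsequence along which this holds a.a.s.

If $(d_1,d_2)$ is constant, apply case (I) of Theorem \ref{new}. Otherwise we may assume $d_1+d_2\to\infty$. By Theorem \ref{gap}, a.a.s.\ all new eigenvalues have absolute value at most $C_0(\sqrt{d_1}+\sqrt{d_2})$. This suffices when $|d_1-d_2|$ exceeds that bound. If it does not, then $|\sqrt{d_1}-\sqrt{d_2}|\le C_0$. Both degrees then tend to infinity and are at most $(\frac12+o(1))n$, so case (II) applies.

The sign vector of any equipartition with degrees $d_1,d_2$ solves the system in \eqref{system}, so it equals $\pm\sigma$. A nonzero solution is found in polynomial time by Gaussian elimination over $\mathbb Q$ \cite{Edm}, and its signs give the partition. \qed

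\subsection{Proof of Theorem \ref{main}(ii)}
Given the graph, the true partition is uniform among the equipartitions with degrees $d_1,d_2$. It suffices to show that there are at least two of these with probability bounded away from zero.

Suppose that a nonempty union of components, of bounded size, has equally many vertices in $\A$ and in $\B$. Interchanging the labels on it gives a second partition. When $d_1+d_2\le1$, such a set always exists. When $(d_1,d_2)=(2,0)$, take a triangle in each community. When $(d_1,d_2)$ is $(0,2)$ or $(1,1)$, take a $4$-cycle.

The numbers of these cycles have Poisson limits with positive means. For $(2,0)$ and $(0,2)$ this is the classical limit law for short cycles \cite{Wor}. For $(1,1)$ we are counting the common edges of two independent uniform perfect matchings, whose factorial moments converge to those of a Poisson variable of mean $1/2$. \qed

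\subsection{Proof of Theorem \ref{many}}
Let $\chi$ be the characteristic polynomial of $Q$. By the Cayley--Hamilton theorem, $\ker\chi(A)$ contains the indicators of the parts of any partition with degree matrix $Q$. Applying Theorem \ref{new} to each eigenvalue of $Q$ gives $\ker\chi(A)=U$ a.a.s. As $\dim U=k$, the indicators of any such partition span $U$, so its parts are the blocks. To find them, compute a basis of $\ker\chi(A)$ and group together the vertices at which every basis vector takes the same value. \qed

\end{document}
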